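\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Ee}{{\mathbb E}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Boolean degree $1$ functions in vector spaces of dimension six and seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

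\begin{abstract}
  We show that for all sufficiently large prime powers $q$, every
  Boolean degree $1$ function (or {\it Cameron-Liebler class}) on the
  $k$-spaces of $\Ff_q^n$ is trivial if $\min(k,n-k)\geq 2$ and
  $\max(k,n-k)\geq 5$. For a set of primes $q$ of relative density $6/7$,
  we replace $5$ by $4$. The proofs combine an inequality for the weights
  of hyperplanes with a trace formula in characteristic $p$.
\end{abstract}

\section{Introduction}

Let $V=\Ff_q^n$, and let $J_q(n,k)$ be the Grassmann scheme of the $k$-spaces
of $V$. A {\it Boolean degree $1$ function} on $J_q(n,k)$ is given by real
weights $\wt(P)$ on the $1$-spaces such that the weights inside each
$k$-space add up to $0$ or $1$. We do not distinguish the function from the
family $Y$ of $k$-spaces of weight $1$. The {\it trivial examples} are
\begin{enumerate}[(I)]
 \item the empty family,
 \item the $k$-spaces containing a given $1$-space $P$,
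 \item the $k$-spaces contained in a given hyperplane $H$,
 \item the union of (II) and (III), where $P\nsubseteq H$,
\end{enumerate}
and their complements. As in \cite{Ihringer}, we write $B(n,k,q)$ for the
assertion that $J_q(n,k)$ has no other examples.

The problem goes back to Cameron and Liebler \cite{CL}. The assertion
$B(4,2,q)$ fails for every odd $q$ \cite{BD}, but no counterexample with
$n\geq5$ and $\min(k,n-k)\geq2$ is known, and none exists for $q\leq5$,
see \cite{FI} and the references there. Ihringer \cite{Ihringer} proved
$B(n,k,q)$ when $\min(k,n-k)\geq 2$ and $\max(k,n-k)$ exceeds an iterated
Ramsey number which depends on $q$. Filmus \cite{Filmus} gave an exposition
of this proof and pointed out that $n\geq5$ might suffice for all $q$.
Filmus and Ihringer \cite{FI26} treated higher degrees, again for
fixed $q$ and large dimension. For $n=4$, Xiang, Yan, and Zou \cite{XYZ}
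showed that a non-trivial example contains more than $19\%$ of all lines.

For large fields, we come within two dimensions of the expected threshold.

\begin{Theorem}\label{thm:main}
  There is an absolute constant $q_0$ such that $B(n,k,q)$ holds for all
  prime powers $q\geq q_0$ whenever $\min(k,n-k)\geq2$ and $\max(k,n-k)\geq5$.
\end{Theorem}

For most prime fields, we come within one.

\begin{Theorem}\label{thm:six}
  Let $q$ be a sufficiently large prime such that $\sqrt q$ has distance at
  least $1/14$ from the nearest integer. Then $B(n,k,q)$ holds whenever
  $\min(k,n-k)\geq2$ and $\max(k,n-k)\geq4$.
\end{Theorem}

The square roots of the primes are equidistributed modulo $1$
\cite{Vinogradov}, so Theorem \ref{thm:six} applies to $6/7$ of all primes.
For these, only $J_q(5,2)$, its dual, and $J_q(6,3)$ remain undecided.
We do not prove $B(5,2,q)$, and we have not computed $q_0$.

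Like Ihringer, we show that few weights occur, but we use no Ramsey theory.
In Section \ref{sec:hyp} we prove that the hyperplanes on which $Y$ is
non-trivial have nearly equal weights. This forces the weights of the points
to cluster around two values. For $n=7$, integrality leaves only
configurations that resemble two-intersection sets over fields of odd square
order (Section \ref{sec:main}). We exclude these in Section \ref{sec:two}.
Section \ref{sec:six} treats $n=6$. We will use the following results.

\begin{Theorem}[Fulton \cite{Fulton}]\label{thm:fulton}
  Let $X$ be a projective variety over $\Ff_q$, let $\cF$ be a vector bundle on
  $X$, and let $\phi:\cF\to\cF$ be additive with $\phi(af)=a^q\phi(f)$ for
  $a\in\cO_X$. Then
  $\sum_{x\in X(\Ff_q)}\mathrm{tr}(\phi\mid\cF(x))
  =\sum_i(-1)^i\,\mathrm{tr}(\phi\mid H^i(X,\cF))$.
\end{Theorem}

\begin{Theorem}[St\"ohr, Voloch \cite{SV}]\label{thm:sv}
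  An absolutely irreducible plane curve of degree $d$ over the prime field
  $\Ff_p$, where $1<d<p$, has at most $d(d+p-1)/2$ rational points.
\end{Theorem}

\begin{Theorem}[Ljunggren \cite{Ljunggren}]\label{thm:lj}
  For integers $y\geq2$ and $e\geq3$, the number $(y^e-1)/(y-1)$ is a square
  only if $(y,e)=(3,5)$ or $(7,4)$.
\end{Theorem}

\section{Preliminaries}

Points, lines, and planes are subspaces of dimension $1$, $2$, and $3$, and
$[a]=(q^a-1)/(q-1)$. For $a,b\geq2$, the assertion $B(a+b,a,q)$ implies
$B(a'+b',a',q)$ and $B(a'+b',b',q)$ for all $a'\geq a$ and $b'\geq b$, see
\cite{FI,Filmus}. Hence, we only have to prove $B(7,2,q)$ and $B(6,2,q)$ for
the respective $q$.

Let $Y$ be a Boolean degree $1$ function on $J_q(n,2)$, where $5\leq n\leq7$.
Throughout, $q$ is sufficiently large. Asymptotic notation refers to
$q\to\infty$ and is uniform in $Y$. Given a sequence of counterexamples, we
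pass to convergent subsequences without comment. We put $g_\pm=\max(\pm g,0)$.
For a function $g$ on points and a subspace $S$, we write
$g(S)=\sum_{P\subseteq S}g(P)$. Thus $g^2(S)$ is a sum of squares.

\begin{Notation}
  Let $\mu_S$ be the proportion of the lines of $S$ which belong to $Y$. Put
  \[
   \mu=\mu_V,\quad v=\mu(1-\mu),\quad \tau=1-2\mu,\quad \kappa=q^{4-n}.
  \]
  On points, put $G=q\cdot\wt$ and $u=\wt-\frac{\mu}{q+1}$. On hyperplanes, put
  $\eps(H)=q^{3-n}u(H)$. For an $(n-2)$-space $A$, put
  $p_i(A)=\sum_{H\supseteq A}\eps(H)^i$.
\end{Notation}

Taking the complement of $Y$ changes the signs of $\tau$, $u$, and $\eps$.
The number of lines of $Y$ through a point $P$ in a plane $\Pi\supseteq P$ is
\begin{equation}\label{eq:pencil}
  G(P)+\wt(\Pi).
\end{equation}
So all values of $G$ are congruent modulo $1$, and so are the weights of all
planes. A $d$-space $S$ with $d\geq 2$ has $u(S)=(\mu_S-\mu)[d]/[2]$. In particular,
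\[
 u(V)=0,\quad \eps(H)=\mu_H-\mu+o(1),\quad
 p_1(A)=\kappa\, u(A)=\mu_A-\mu+o(1).
\]
Every line satisfies $u(L)^2=\tau u(L)+v$. Summing over the lines of $S$ gives
\begin{equation}\label{eq:quad}
  q[d-2]\,u^2(S)+u(S)^2=\tau[d-1]\,u(S)+v\,[d][d-1]/[2].
\end{equation}

For functions $g$ on hyperplanes and $f$ on points, define
\[
 \int g=q^{-2}\sum_Hg(H),\qquad
 \hat g(P)=q^{-1}\sum_{H\supseteq P}g(H)-\int g,\qquad
 \la f\ra=q^{2-n}\sum_Pf(P),
\]
and $\|f\|^2=\la f^2\ra$. Let $T(g_1,g_2,g_3)$ be $q^{-4}$ times the sum of
$g_1(H_1)g_2(H_2)g_3(H_3)$ over all ordered triples of distinct hyperplanes
through a common $(n-2)$-space. Then
\begin{align}
 \la\hat g_1\hat g_2\ra&=\int g_1g_2-(q-1)q^{2-n}\int g_1\int g_2,\label{eq:pars}\\
 T(g_1,g_2,g_3)&=\Big(1-\frac1q\Big)^2\kappa\prod_i\int g_i
   +\la\hat g_1\hat g_2\hat g_3\ra-\frac{q-2}{q^2}\int g_1g_2g_3.\label{eq:triple}
\end{align}
Indeed, view $g$ as a function on $V^*$ which vanishes at $0$. Its Fourier
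transform is $q^2\hat g(P)$ on the nonzero vectors of $P$, and
$(q-1)q^2\int g$ at $0$. So \eqref{eq:pars} is Parseval's identity. For
\eqref{eq:triple}, sum over the solutions of $\xi_1+\xi_2+\xi_3=0$. Each triple
counted by $T$ gives $q-1$ solutions, and each triple $(H,H,H)$ gives
$(q-1)(q-2)$.

\begin{Lemma}\label{lem:id}
 Put $\nu=[n-3]/q^{n-4}=1+O(1/q)$ and $\tau'=\tau[n-2]/(q[n-3])$.
 \begin{enumerate}[(i)]
  \item We have $\int\eps=0$, $\hat\eps=u$, and $\int\eps^2=\la u^2\ra=(1+o(1))v$.
  \item The function $\psi=\widehat{\eps^2}$ equals $\nu(\tau'u-u^2)+\psi_0$
   for a constant $\psi_0=(1+o(1))v/q$.
  \item Every $(n-2)$-space satisfies
   \[
    p_2=p_1^2+\frac{1}{q[n-4]}\Big(p_1^2-\tau p_1-\frac{(q+1)v}{[n-2]}\Big)
       =p_1^2+O(\kappa|p_1|+\kappa^2).
   \]
  \item Every line satisfies
   $\nu u^2(L)+\sum_{H\supseteq L}\eps(H)^2=(1+o(1))|u(L)|$.
 \end{enumerate}
\end{Lemma}
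\begin{proof}
 If $g(H)=f(H)$ for a function $f$ on points, then
 $q^2\hat g=q^{n-1}f-f(V)$. Together with \eqref{eq:quad} for $S=V$, this gives (i).
 By \eqref{eq:quad},
 \begin{equation}\label{eq:h2}
   u(H)^2=q[n-3]\,(\tau'u-u^2)(H)+v[n-1][n-2]/[2].
 \end{equation}
 This gives (ii) with
 $\psi_0=q^{4-2n}v\frac{[n-1]}{[2]}\big(\frac{[n][n-3]}{[n-2]}-[n-2]\big)$.
 For (iii), insert \eqref{eq:quad} into
 $\sum_{H\supseteq A}u^2(H)=qu^2(A)+u^2(V)$.
 By \eqref{eq:h2}, the left side of (iv) is $\nu\tau'u(L)$ plus a constant.
 Averaging over $L$ shows that the constant is $(2+o(1))v$.
 Now use $u(L)\in\{-\mu,1-\mu\}$.
\end{proof}

In particular, $u$ and $\eps$ are bounded, and
\begin{equation}\label{eq:third}
  \int\eps^3=\la u\psi\ra=\nu\big(\tau'\la u^2\ra-\la u^3\ra\big).
\end{equation}
For $n=4$, the counterpart of (iv) is due to Gavrilyuk and Mogilnykh
\cite{GM}, and the argument for the next lemma appears in \cite[Section 3.1]{XYZ}.

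\begin{Lemma}\label{lem:gap}
 If $Y$ is non-trivial, then $|\tau|\leq3/4$. If $\tau\geq 2/5$, then all
 points but at most one have $u\leq\sqrt\mu+o(1)$.
\end{Lemma}
\begin{proof}
 Remove copies of (II) and (III) from $Y$ as long as possible. A disjoint union
 of such copies is trivial, so the remainder is not empty. For the remainder,
 every point and every hyperplane is incident with a line of weight $0$. By
 Lemma \ref{lem:id}(iv), its functions $u$ and $\eps$ are at most
 $(1+o(1))\sqrt\mu$. Now \eqref{eq:third} gives $1-2\mu\leq(2+o(1))\sqrt\mu$, so
 $\mu\geq1/8$. The same holds for the complement of $Y$.

 If $u(P)>\sqrt\mu+o(1)$, then all lines through $P$ lie in $Y$, so
 $u(P)=1-\mu+o(1)$. For $\tau\geq2/5$, the line through two such points
 violates Lemma \ref{lem:id}(iv).
\end{proof}

\section{The Weights of Hyperplanes}\label{sec:hyp}

Everything in this section follows from the next inequalities.

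\begin{Proposition}\label{prop:key}
 Let $b\geq0$ be a function on hyperplanes. Then
 \begin{equation}\label{eq:P}
   \la\psi\hat b^2\ra\geq-(v+o(1))\kappa\Big(\int b\Big)^2.
 \end{equation}
 If $\eps$ has constant sign on the support of $b$, then
 \begin{align}
  (2-o(1))\Big(\int b\eps\Big)^2-(v+o(1))\kappa\Big(\int b\Big)^2
   &\leq\la\psi\hat b^2\ra-4\la u\,\hat b\,\widehat{b\eps}\ra
      +\frac3q\int b^2\eps^2\label{eq:D}\\
   &\leq\int b^2\varrho,\label{eq:D2}
 \end{align}
 where $\varrho=\psi_0+(\nu\tau'-4\eps)^2/(4\nu)+3\eps^2/q$.
\end{Proposition}
\begin{proof}
 Inequality \eqref{eq:P} follows from $T(b,b,\eps^2)\geq0$.
 Take hyperplanes $H\neq H'$ with values $e,e'$ of $\eps$. For $H\cap H'$,
 write $p_1=e+e'+S_1$ and $p_2=e^2+e'^2+S_2$. By Lemma \ref{lem:id}(iii),
 $p_2\geq(p_1+O(\kappa))^2-O(\kappa^2)$. As $x^2\geq2(e+e')x-(e+e')^2$, we find
 \[
   S_2\geq2ee'+2(e+e')S_1-O(\kappa|e+e'|+\kappa^2).
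 \]
 Multiply by $q^{-4}b(H)b(H')$ and sum. This yields
 \[
  2\Big(\int b\eps\Big)^2\leq T(b,b,\eps^2)-4T(b,b\eps,\eps)+\frac{2}{q^2}\int b^2\eps^2
  +O\Big(\kappa^{1/2}\Big(\int b\eps\Big)^2+\kappa^{3/2}\Big(\int b\Big)^2\Big).
 \]
 Now \eqref{eq:triple} gives \eqref{eq:D}. For \eqref{eq:D2}, use \eqref{eq:pars} and
 \[
  \nu(\tau'u-u^2)\hat b^2-4u\,\hat b\,\widehat{b\eps}
  \leq(\nu\tau'\hat b-4\widehat{b\eps})^2/(4\nu).\qedhere
 \]
\end{proof}

Cauchy-Schwarz gives $\int|\eps|=O(\kappa^{-1/2})$. For non-trivial examples,
this has the right order.

\begin{Lemma}\label{lem:L1}
 There is an absolute constant $c_0>0$ such that every non-trivial $Y$ has
 $\sqrt\kappa\int|\eps|\geq c_0$.
\end{Lemma}
\begin{proof}
 Take a sequence of non-trivial examples with $\sqrt\kappa\int|\eps|\to0$ and
 $\tau\geq0$. All quantities below are limits along this sequence. For
 $b\in\{\eps_+,\eps_-,\eps^2\}$, the terms with $\kappa$ disappear from
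 Proposition \ref{prop:key}, and so does the last term of \eqref{eq:pars}.
 Hence, \eqref{eq:P} becomes
 \begin{equation}\label{eq:P2}
   \|(u-\tau/2)\hat b\|\leq(\tau/2)\|\hat b\|.
 \end{equation}
 If $\tau=0$, then \eqref{eq:D} gives $\int\eps_\pm^2=0$, contrary to
 Lemma \ref{lem:gap}. So put $y=1/\tau\geq4/3$.

 Choose a point with probability proportional to $u^2$, and put $X=1-u/\tau$,
 $\xi=\Ee X$, and $z=(\Ee X^2)^{1/2}$. As $\la1\ra=O(q)$, Lemma \ref{lem:id}(ii)
 gives $\|\psi-\tau uX\|=0$. Hence, $\int\eps^3=\tau v\xi$ and
 $\int\eps^4=\tau^2vz^2$. Define $r\geq0$ by
 $r^2\tau^2v=\sum_\pm\|(u-\tau/2)\widehat{\eps_\pm}\|^2$. Then $r\leq1/2$ by
 \eqref{eq:P2}. Add \eqref{eq:D} for $b=\eps_+$ and $b=\eps_-$. The left side is
 at least $v^2$. On the right side, write $u=\tau/2+(u-\tau/2)$ and apply
 Cauchy-Schwarz. After division by $\tau^2v$, we obtain
 \begin{equation}\label{eq:Phi}
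   (y^2-1)/4\leq\Phi:=1/4-r^2+4rz-2\xi.
 \end{equation}
 For $b=\eps^2$, inequality \eqref{eq:P2} reads $\Ee X^2(X-\frac12)^2\leq z^2/4$.
 We use this twice.

 First, it gives $z^2-\xi/2\leq z/2$. With $d=2z-r$, we get
 $\Phi\leq1/4+r+d-d^2\leq1$. Hence, $y\leq\sqrt5$.

 Second, it gives $\Ee X^4\leq\Ee X^3$. As $\Ee X^2(X-1)^2\geq0$, we get
 $\Ee X^3\leq z^2$. By Lemma \ref{lem:gap} and $\sqrt\mu\leq\mu+1/4$, we have
 $X\geq x:=3/2-3y/4$ almost surely, where $-1/5<x\leq1/2$. Now
 $\Ee(X-x)(X-1)^2\geq0$ yields $\xi\geq az^2+1-a$, where
 $a=\frac{1+x}{1+2x}\in(0,2)$. Maximizing over $z$ and then over $r$ gives
 \[
   \Phi\leq\frac1{2a}+2a-2=\frac{4}{(10-3y)(8-3y)}.
 \]
 By \eqref{eq:Phi}, $(y^2-1)(10-3y)(8-3y)\leq16$. But the left side is
 log-concave on $[4/3,\sqrt5]$ and exceeds $17$ at both endpoints.
\end{proof}

\begin{Assumption}
 For the rest of this section, $n\in\{6,7\}$ and $Y$ is non-trivial.
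\end{Assumption}

Call a hyperplane {\it exceptional} if the restriction of $Y$ to it is trivial.
Call a point {\it ordinary} if it lies in no exceptional hyperplane. Let
$\eps_*$ be $0$ on exceptional hyperplanes and equal to $\eps$ elsewhere.
A subspace $S$ of dimension at least $4$ with trivial restriction is either
{\it light} ($\mu_S=o(1)$) or {\it heavy} ($\mu_S=1-o(1)$).

\begin{Lemma}\label{lem:exc}
 The restriction to an exceptional hyperplane is (I), (III), or the complement
 of one of them, so $|G|\leq1$ on it. Two exceptional hyperplanes are both light
 with heavy intersection, or both heavy with light intersection. There are
 $O(1)$ exceptional hyperplanes.
\end{Lemma}
\begin{proof}
 The other trivial examples have a point with $|u|=1-o(1)$, while
 $u^2\leq7/8+o(1)$ by Lemmas \ref{lem:id}(iv) and \ref{lem:gap}.
 Let $H\neq H'$ be exceptional and $A=H\cap H'$. If $A$ and $H$ were of the same
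 kind, then $p_1(A)^2=\eps(H)^2+o(1)$ and $p_2(A)\geq\eps(H)^2+1/64-o(1)$,
 contrary to Lemma \ref{lem:id}(iii). Finally, $H$ has at most one hyperplane $A$
 of the opposite kind. So all exceptional hyperplanes contain $A$, and
 $p_2(A)=O(1)$ bounds their number.
\end{proof}

Let $\rho$ be the maximum of $\varrho$ over the non-exceptional hyperplanes, and
put $\rho_0=\tau^2/4+v/q$.

\begin{Proposition}\label{prop:sup}
 We have $\eps_*^2\leq(v/4+o(1))q\kappa$ and $|\tau|\leq1/2+o(1)$.
 For all $K\geq0.13$,
 \begin{equation}\label{eq:tail}
   \int_{\eps_*^2>K\kappa}\eps_*^2\leq\frac{2\rho}{2-v/K-o(1)}.
 \end{equation}
\end{Proposition}
\begin{proof}
 For \eqref{eq:tail}, apply \eqref{eq:D2} with $b=|\eps_*|$ on
 $\{\pm\eps_*>\sqrt{K\kappa}\}$ and $b=0$ elsewhere, and use
 $\int b\leq\int b^2/\sqrt{K\kappa}$.

 Let $H$ be non-exceptional with $E=\eps(H)$ and $E^2\geq vq\kappa/4$. We may
 assume $E>0$. Let $\eps'$ be the function $\eps$ of the restriction of $Y$ to $H$.
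 For this restriction, $\kappa$ is replaced by $q\kappa$, and
 $\int1=O(1/\kappa)$. We have $\eps'(A)=p_1(A)-E+O(\kappa)$. As $p_2(A)\geq E^2$,
 Lemma \ref{lem:id}(iii) gives $|p_1(A)|\geq E-O(\kappa)$. So $\eps'$ has a gap:
 \[
   \eps'(A)\geq-O(\kappa)\qquad\text{or}\qquad\eps'(A)\leq-2E+O(\kappa).
 \]
 Consequently,
 \[
  \int\eps'_+=\int\eps'_-\leq O(1)+\frac{1+o(1)}{2E}\int(\eps'_-)^2.
 \]
 Lemma \ref{lem:L1} for $H$ shows that $E^2=O(q\kappa)$.

 Thus $\eps_*=o(1)$ everywhere, so $\rho=\tau^2/4+o(1)$ and $\int\eps^3=o(1)$.
 If $\tau\geq2/5$, then \eqref{eq:third} and Lemma \ref{lem:gap} give
 $\tau\leq\sqrt\mu+o(1)$. By symmetry, $|\tau|\leq1/2+o(1)$.

 It remains to find the constant. Call $A\subseteq H$ large if
 $\eps'(A)^2>q^{3/2}\kappa$. For large $A$ we have $\eps'(A)^2=(1+o(1))p_2(A)$,
 and $H$ and the hyperplanes with $\eps^2\leq q^{1/4}\kappa$ contribute
 $o(p_2(A))$ to $p_2(A)$. Any other hyperplane contains just one $A\subseteq H$.
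 By \eqref{eq:tail} with $K=q^{1/4}$ and Lemma \ref{lem:exc}, the large $A$
 contribute at most $\tau^2/4+o(1)$ to $\int\eps'^2=v+o(1)$. They contribute
 $o(1)$ to $\sqrt{q\kappa}\int|\eps'|$.

 Set $\eps'_+$ and $\eps'_-$ to zero on all large $A$, and let $b$ be the one of
 the two resulting functions with larger $\theta=\int b^2$. Then
 \[
   \theta\geq\frac{v-\tau^2/4}2-o(1)\geq\frac1{16}-o(1),\qquad
   \sqrt{q\kappa}\int b\leq\frac{\sqrt{q\kappa}\,\theta}{2E}+o(1),
 \]
 where we used the gap again. On the support of $b$ we have $\eps'=o(1)$.
 So \eqref{eq:D2} for $H$ gives
 $2\theta^2\leq vq\kappa\theta^2/(4E^2)+\theta\tau^2/4+o(1)$.
 As $\tau^2/4\leq\theta+o(1)$, we obtain $E^2\leq(v/4+o(1))q\kappa$.
\end{proof}

In particular, $\rho=O(\rho_0)$, and $\rho=(1+o(1))\rho_0$ if $q\kappa=o(\rho_0)$.
Let $\bar G=q\mu/(q+1)$ be the mean of $G$, and put $c=\bar G+q\tau'/2$.
On ordinary points, $\widehat{\eps_*^2}-\psi$ is a constant of size $O(q^{-2})$.
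So on these points, for some constant $R>0$,
\begin{equation}\label{eq:R}
 \widehat{\eps_*^2}=\nu q^{-2}\big(R^2-(G-c)^2\big),\qquad
 R^2=q^2\tau'^2/4+(1+o(1))qv.
\end{equation}
Among the real numbers congruent to the values of $G$ modulo $1$, let $g_1$ and
$g_2$ be nearest to $c-R$ and $c+R$, respectively. Call an ordinary point
{\it bad} if $G\notin\{g_1,g_2\}$.

\begin{Proposition}\label{prop:two}
 Put $\delta=3v/(4q)$ if $n=7$. Put $\delta=v/4$ if $n=6$ and $|\tau|\geq q^{-1/3}$.
 In both cases,
 \[
  \frac1{[n]}\sum_{P\text{ ordinary}}\big(R^2-(G(P)-c)^2\big)^2\leq(1+o(1))\delta R^2,
 \]
 and the proportion of bad points is at most $(1+o(1))\delta$.
\end{Proposition}
\begin{proof}
 Apply \eqref{eq:D2} with $b=f^3$ for $f=(\eps_*)_\pm$. We have
 $(\int f^3)^2\leq\int f^2\int f^4$ and $\int f^6\leq\max\eps_*^2\int f^4$.
 Divide by $\int f^4$ and add both signs to find
 \[
   \int\eps_*^4\leq(1+o(1))\big(\kappa v^2/2+\rho_0vq\kappa/4\big).
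 \]
 By \eqref{eq:pars} and \eqref{eq:R}, the left side of the assertion is at most
 $q^3\int\eps_*^4$. Now use $R^2=(1+o(1))q^2\rho_0$ and $v\leq q\rho_0$.
 Each bad point has $|R^2-(G-c)^2|\geq R-1/4$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{Assumption}
 In this section, $Y$ is non-trivial and $n=7$.
\end{Assumption}

Suppose that a light hyperplane contains a heavy $5$-space $A$. By Lemma
\ref{lem:exc}, all exceptional hyperplanes are light. As
$|\eps_*|\leq(1+o(1))/(4q)$, we get $p_1(A)\leq-\mu+1/4+o(1)$, while
$p_1(A)=1-\mu+o(1)$. This is impossible, and so is the complementary situation.
By Lemma \ref{lem:exc}, up to taking the complement, two cases remain.
\begin{itemize}
 \item {\it The projective case:} no hyperplane is exceptional.
 \item {\it The affine case:} exactly one hyperplane $H_0$ is exceptional, and
 $G=0$ on $H_0$.
\end{itemize}
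The next lemma is an approximate version of the divisibility argument for
two-intersection sets by Tallini Scafati \cite{TS}.

\begin{Lemma}\label{lem:par}
 We have $q=s^2$ with $s$ odd. Up to taking the complement,
 $g_{1,2}=\mp s/2$ in the projective case and $g_{1,2}=(1\mp s)/2$ in the affine
 case. All ordinary points have $G\equiv g_1\pmod s$.
\end{Lemma}
\begin{proof}
 Put $\ell=g_2-g_1$. By Proposition \ref{prop:two}, the proportion of lines with a
 bad point is at most $3v/4+o(1)$, and $v\leq\min(\mu,1-\mu)$. So lines without
 bad points, and not in $H_0$, occur with both weights $0$ and $1$. Hence,
 $\ell$ divides $q$. There are fewer than $[6]$ bad points, so each of them lies
 on a line with no other bad point. Hence, $G\equiv g_1\pmod\ell$ on all ordinary
 points. We have $\ell^2=(1+o(1))q(1+(q-1)\tau^2)$, and $\ell$ is a power of the
 characteristic $p$. Thus $q\leq\ell^2$ and $\ell<q$.

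 Put $\beta=(G-g_1)(G-g_2)$. On bad points, $\beta\geq2\ell^2$ and
 $\beta=(1+o(1))((G-c)^2-R^2)$. By Proposition \ref{prop:two},
 \[
   0\leq\frac q{[7]}\sum_{P\text{ ordinary}}\beta(P)\leq\frac{3v}{32}+o(1)<0.025.
 \]
 Put $c'=(g_1+g_2)/2$, so $|c-c'|\leq1/2$. The mean of $\beta$ over all points is
 $\Ee\beta=\mathrm{Var}(G)+(\bar G-c')^2-\ell^2/4$. By \eqref{eq:quad},
 $q\,\mathrm{Var}(G)=q^2\bar G-q(q+1)\bar G^2+o(1)$. Also $c=q/2-q\bar G+o(1)$. Hence,
 \begin{equation}\label{eq:Delta}
  \Delta:=\frac{q^2-q\ell^2}4+(q+1)c'^2-qc'=q\,\Ee\beta+(c-c')^2+o(1).
 \end{equation}

 \medskip
 {\bf The projective case.} Here $|\Delta|\leq0.28$. Put $j=q/\ell>1$.
 A line of weight $0$ shows that $(q+1)g_1+m\ell=0$ for some integer $m$. With
 $z=q+1-2m-j$, we find $2(q+1)c'=q+\ell z$ and
 \[
   \Delta=\frac{\ell^2}{4(q+1)}\big(z^2-q(q+1-j^2)\big).
 \]
 If $\ell^2\geq2q$, then the integer in parentheses vanishes. If $\ell^2=q$, then it
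 equals $z^2-\ell^2$ and has absolute value at most $1$, so again it vanishes.
 As $q+1-j^2$ is prime to $p$, we get $q=s^2$ and $z=\pm sa$, where $a>0$ and
 $a^2=q+1-j^2$. If $p=2$, then $z$ is odd, which is impossible. So $p$ is odd.
 As $j^2$ divides $q$, we have $a\equiv\pm1\pmod{j^2}$. But
 $(s-a)(s+a)=j^2-1$ gives $a<j^2-1$. Hence, $a=1$, $j=\ell=s$, and
 $c'\in\{0,\frac q{q+1}\}$. Taking the complement exchanges these two values.

 \medskip
 {\bf The affine case.} Here $g_1$ and $g_2$ are integers, and $H_0$ contributes
 $g_1g_2+o(1)$ to $q\,\Ee\beta$. By \eqref{eq:Delta},
 \[
  \Delta-g_1g_2=\frac q4\Big((2c'-1)^2-(q-1)(\ell^2/q-1)\Big)
 \]
 is bounded, so it vanishes. Suppose that $\ell^2>q$. Write $q=y^e$ and
 $\ell^2/q=y^{e'}$ with coprime $e>e'\geq1$. The numbers $\frac{y^e-1}{y-1}$ and
 $\frac{y^{e'}-1}{y-1}$ are coprime and their product is a square, so both are
 squares. If $e=2$, then the prime power $y$ is $3$ or $8$. If $e\geq3$, then
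 Theorem \ref{thm:lj} bounds $q$. Hence, $\ell^2=q$ and $c'=1/2$. As $g_1$ is an
 integer, $\ell$ is odd.
\end{proof}

The following is proved in Section \ref{sec:two}.

\begin{Proposition}\label{prop:padic}
 Let $q=s^2$ be a power of an odd prime $p$, and let $W$ be a vector space of
 dimension $6$ or $7$ over $\Ff_q$. Let $\sigma$ be a function from the points of
 $W$ to the $p$-adic integers such that $s\mid\sigma(L)$ for all lines and
 $q\mid\sigma(\Pi)$ for all planes. Put $F(L)=\sigma(L)/s$. Then $F^2$ is neither
 the constant $1$ nor the complement of Example (IV).
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Put $\sigma=(2G-g_1-g_2)/s$ and $\gamma=\sigma^2-1$ on ordinary points, and
 $\sigma=\gamma=0$ on $H_0$. By Lemma \ref{lem:par}, $\sigma$ is an odd integer on
 ordinary points. So $\gamma\geq0$, with $\gamma>0$ precisely on the bad points.

 In the projective case, $\sigma(L)\in\{0,2s\}$. Summing $\sigma(L)^2=2s\sigma(L)$
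 over the lines of a $d$-space $S$ gives
 \[
   (\sigma(S)-s[d-1])^2=q^{d-1}-q[d-2]\gamma(S).
 \]
 For $S=V$ we get $\gamma(V)\leq q-1$. So some hyperplane $W$ has no bad point.
 Its planes have $\sigma(\Pi)=s(q+1)\pm q$. Thus $\sigma-\frac s{q+1}$ has sums
 $\pm s$ on the lines and $\pm q+\frac{sq}{q+1}$ on the planes of $W$. This
 contradicts Proposition \ref{prop:padic}.

 In the affine case, $\sigma(L)=\pm s$ for $L\nsubseteq H_0$. In the same way,
 \begin{equation}\label{eq:aff}
   \sigma(S)^2=q^{d-1}-q[d-2]\gamma(S)\qquad\text{for }S\nsubseteq H_0,
 \end{equation}
 and $\gamma(V)\leq q-1$. If no point is bad, take an ordinary point $P$. The
 function $L/P\mapsto\sigma(L)/s-\frac{s}{q+1}\sigma(P)$ on the points of $V/P$
 has sums $\pm s$ on lines and $\pm q+\frac{sq}{q+1}\sigma(P)$ on planes. Again
 this contradicts Proposition \ref{prop:padic}.

 So let $P$ be bad. Choose a $4$-space $S$ through $P$ with no other bad point.
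 Let $\Pi$ be a plane with $P\subseteq\Pi\subseteq S$. By \eqref{eq:aff},
 $|\sigma(\Pi)|<q$. The $q-1$ other planes of $S$ through $\Pi\cap H_0$ which are
 not in $H_0$ have sum $\pm q$. Hence, $\sigma(\Pi)\equiv\sigma(S)\pmod{2q}$, and
 $\sigma(\Pi)$ does not depend on $\Pi$. The incidence matrix of the plane $S/P$
 is invertible, so all lines of $S$ through $P$ have the same sum $a=\pm s$.
 Now $\sigma(\Pi)=a+q(a-\sigma(P))$ and $a-\sigma(P)$ is even. Thus
 $\sigma(P)=\sigma(\Pi)=a$.

 So $\gamma(P)=q-1$, and $P$ is the only bad point. Hence, the argument applies to
 every $S$ through $P$. Change $\sigma(P)$ to $0$. Then all lines and planes
 through $P$ or in $H_0$ have sum $0$, while the others have sum $\pm s$ and
 $\pm q$, respectively. This contradicts Proposition \ref{prop:padic}.
\end{proof}

\section{Two-Intersection Sets}\label{sec:two}

Here we prove Proposition \ref{prop:padic}. Write $W=\Ff_q^n$ and $q=p^t$.
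We first expand $F$ in monomials. Types and Stickelberger's theorem are used as
in the work of Chandler, Sin, and Xiang \cite{CSX}.

Let $\tilde z$ be the Teichm\"uller lift of $z\in W$. The monomials
$\tilde z^\alpha$ with $\alpha\in\{0,\ldots,q-1\}^n$ form a basis for the
functions from $W$ to the Witt ring $\Zz_q$. With $\sigma(0)=0$, write
$\sigma=\sum c_\alpha\tilde z^\alpha$, where $\alpha\neq0$ and $q-1$ divides the
sum $|\alpha|$ of the entries. Let $\alpha=\sum_{j=0}^{t-1}p^j\alpha_j$ be the
expansion in base $p$. Indices are read modulo $t$. The {\it type} of $\alpha$ is
the sequence of integers $\lambda_j\in[1,n]$ with
$|\alpha_j|=p\lambda_{j+1}-\lambda_j$. If one $\lambda_j$ equals $n$, then all do.
Let $\iota(\alpha)$ be the number of $j$ with $\lambda_j=1$. Call $\alpha$
{\it small at $j$} if $\lambda_j\leq2$. For a function $f$ on $W$, put
$\cR f(x,y)=\sum_{a,b\in\Ff_q}f(ax+by)$.

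\begin{Lemma}\label{lem:mono}
 Modulo $p$, the function $F$ is a linear combination of the functions
 $F_\alpha=p^{-\iota(\alpha)}\cR\tilde z^\alpha$, evaluated on a basis of the line,
 where $\iota(\alpha)\leq t/2$ and $\alpha$ is small at $t/2$ or more positions.
\end{Lemma}
\begin{proof}
 Write the standard additive character of $\Ff_q$ as
 $\chi(x)=\sum_{a=0}^{q-1}\Gamma_a\tilde x^a$. By Stickelberger's theorem,
 $\Gamma_a=(1+O(\varpi))\prod_j\varpi^{a_j}/a_j!$, where $\varpi^{p-1}=-p$.
 Compare coefficients of the powers of $\tilde c$ in
 $\chi(c(x+y))=\chi(cx)\chi(cy)$. This shows that the monomial $\tilde z^\alpha$ at
 $z=x+y$ is a combination of those $\tilde x^\gamma\tilde y^{\gamma'}$ for which
 $\tilde z^\gamma\tilde z^{\gamma'}=\tilde z^\alpha$. Each such term has carries
 $e_j\in\{0,1\}^n$ with
 \begin{equation}\label{eq:carry}
   \gamma_j+\gamma'_j=\alpha_j+pe_{j+1}-e_j,
 \end{equation}
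 and its coefficient is
 $(1+O(\varpi))\prod_j(-p)^{|e_j|}\alpha_j!/(\gamma_j!\,\gamma'_j!)$.

 In $\cR\tilde z^\alpha$ only the terms with $q-1\mid|\gamma|$ survive. They are
 multiplied by $q(q-1)$ if $\gamma=0$ or $\gamma'=0$, and by $(q-1)^2$ otherwise.
 In the latter case, the types $(a_j)$ and $(b_j)$ of $\gamma$ and $\gamma'$ satisfy
 $a_j+b_j=\lambda_j+|e_j|$. So $F_\alpha$ is integral. If $\iota(\alpha)<t$, then
 \begin{equation}\label{eq:Fa}
   F_\alpha\equiv(-1)^{\iota(\alpha)}\sum_{\gamma,\gamma'}
   x^\gamma y^{\gamma'}\prod_j\frac{\alpha_j!}{\gamma_j!\,\gamma'_j!}\pmod p,
 \end{equation}
 where the sum is over the terms with $a_j+b_j=\max(\lambda_j,2)$ for all $j$.

 This sum contains a term with $b_j=\lceil\lambda_j/2\rceil$ for all $j$. To see
 this, consider a maximal run of positions with $\lambda_j=1$, ending at $j_1$.
 On this run, let $e_j$ be one fixed unit vector in the support of
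 $\alpha_{j_1}$. Put $e_j=0$ outside the runs. Then the right side of
 \eqref{eq:carry} is nonnegative. Split it into two nonnegative vectors of sizes
 $pa_{j+1}-a_j$ and $pb_{j+1}-b_j$. These sizes are nonnegative, since
 $a_j,b_j\leq3\leq p$ or the type is constant. All entries are less than $p$:
 this is clear if $e_{j+1}=0$, and otherwise both sizes are less than $p$.

 The pair $(\gamma,\gamma')$ determines $\alpha$, and $s$ divides all values of
 $\cR\sigma$. Therefore,
 \begin{equation}\label{eq:val}
   v_p(c_\alpha)+\iota(\alpha)\geq t/2\qquad\text{for all }\alpha.
 \end{equation}
 Only those $\alpha$ with equality contribute to $F$ modulo $p$, so these have
 $\iota(\alpha)\leq t/2$. For such an $\alpha$, the term constructed above has a
 unit coefficient in $\cR\sigma/s$. Apply $\cR$ to $\cR\sigma/s$ in the variable
 $y$. As $q$ divides the sums on planes, the result is divisible by $s$. So
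 \eqref{eq:val} also holds for the coefficient of $\tilde x^\gamma$, viewed as a
 function of $y$. Hence, $\iota(\gamma')\geq t/2$. But $b_j=1$ means that $\alpha$
 is small at $j$.
\end{proof}

From now on we work modulo $p$. Let $\cS$ be the tautological bundle of rank $2$
on the Grassmannian of the lines of $W$, put $\cD=\det\cS$, and let $\pi$ be the
projection from the variety of point-line flags to the Grassmannian. Put
\[
 \cE_\lambda=R^1\pi_*\cO(-\lambda)\cong(\mathrm{Sym}^{\lambda-2}\cS^*)^*\otimes\cD
 \quad(\lambda\geq2),\qquad\cE_1=\cS^\perp\otimes\cE_2.
\]
Then $\cE_2=\cD$, and we have an exact sequence
\begin{equation}\label{eq:res}
  0\to\cE_1\to\cD^{\oplus n}\to\cS\to0.
\end{equation}
For a local frame $(x,y)$ of $\cS$, write $z=Xx+X'y$. For $\lambda\geq2$, the
sections of $\cE_\lambda$ are the Laurent polynomials of degree $-\lambda$ in
$X,X'$, modulo the monomials with a nonnegative exponent. So $\cE_\lambda$ has the
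basis $X^{-a}X'^{-b}$ with $a,b\geq1$ and $a+b=\lambda$.

\begin{Lemma}\label{lem:trace}
 If $\iota(\alpha)<t$, then there are $p$-linear maps
 $\phi_j:\cE_{\lambda_{j+1}}\to\cE_{\lambda_j}$ such that
 $\phi_0\cdots\phi_{t-1}$ has trace $F_\alpha(L)$ at every line $L$.
\end{Lemma}
\begin{proof}
 Put $g=z^{\alpha_j}$. For a section $c$ of $\cS^\perp$, put
 \[
  \delta_c=\sum_ic_i^p\,\frac{(Xx_i+X'y_i)^p-(Xx_i)^p-(X'y_i)^p}{p},
 \]
 where the fractions are polynomials with integer coefficients. Write
 $\partial_k=\partial/\partial z_k$, and define $\phi_j$ by the following table.
 \[
 \begin{array}{c|ll}
   &\lambda_j\geq2&\lambda_j=1\\\hline
  \lambda_{j+1}\geq2&f\mapsto gf^p&f\mapsto(\partial_kg\cdot f^p)_k\\
  \lambda_{j+1}=1&c\otimes f\mapsto g\delta_cf^p&
    c\otimes f\mapsto\big((\partial_kg\cdot\delta_c+g\,c_k^pz_k^{p-1})f^p\big)_k
 \end{array}
 \]
 The differential of $\delta_c$ with respect to $X,X'$ is
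 $\sum c_i^pz_i^{p-1}dz_i$. So a change of frame changes $\delta_c$ by a combination
 of $X^p$ and $X'^p$. These annihilate the class of $(XX')^{-p}$. Hence, the maps
 do not depend on the frame. In the second column, the scalar product of the
 image with $x$ or $y$ is the derivative of a Laurent polynomial with respect to
 $X$ or $X'$. It has no term $(XX')^{-1}$, so the image lies in $\cE_1$.

 To compute the trace, fix a frame and extend the maps from $\cE_1$ to
 $\cE_2^{\oplus n}$ by the same formulas. As some $\lambda_j\geq2$, this does not
 change the trace of the composition. Index the basis vectors by $(a,b,e)$, where
 $e$ is a unit vector if $\lambda=1$, and $e=0$ otherwise. The entry of $\phi_j$
 from $(a',b',e')$ to $(a,b,e)$ is the coefficient of $X^{pa'-a}X'^{pb'-b}$ in
 $p^{-|e'|}\partial^ez^{\alpha_j+pe'}$. Here we use that for $e'\neq0$ both
 exponents are less than $p$. This coefficient is
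 \[
   (-1)^{|e'|}\sum\frac{\alpha_j!}{\gamma_j!\,\gamma'_j!}\,x^{\gamma_j}y^{\gamma'_j},
 \]
 summed over $\gamma_j+\gamma'_j=\alpha_j+pe'-e$ with $|\gamma_j|=pa'-a$. In the
 composition, the entries of $\phi_j$ are raised to the power $p^j$. So its trace
 is \eqref{eq:Fa}.
\end{proof}

We need three standard facts. Call a bundle acyclic if all its cohomology vanishes.
\begin{enumerate}[(a)]
 \item For $e,c\geq0$ with $1\leq e+c\leq n-2$, the bundle
  $\cS^{\otimes e}\otimes\cD^c$ is acyclic.
 \item Let $\lambda\geq2$. The bundle $\cE_\lambda\otimes\cD^c$ has cohomology only
  in degree $n-2$ if $c=0$, is acyclic if $1\leq c\leq n-2$, and has cohomology only
  in degree $2n-4$ if $c\geq n-1$.
 \item For $\lambda,\lambda'\geq2$, the bundle $\cE_\lambda\otimes\cE_{\lambda'}$ has
  a filtration with quotients $\cE_{\lambda+\lambda'-2i}\otimes\cD^i$, where
  $1\leq i<\min(\lambda,\lambda')$. Also $\cS=\cE_3\otimes\cD^{-1}$.
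\end{enumerate}
Indeed, the flag variety is a $\Pp^{n-2}$-bundle over $\Pp^{n-1}$, and $\cD$ has
degree $-1$ on the fibers. So $\cD^c\otimes\cO(m)$ is acyclic for $1\leq c\leq n-2$
and all $m$. This gives (b) for $c\leq n-2$. It also gives (a), as $\pi^*\cS$ is
filtered by $\cO(-1)$ and $\cD\otimes\cO(1)$, and $\cO(-e)$ is acyclic for
$0<e<n$. The last case of (b) follows from Serre duality and Kempf's vanishing
theorem \cite[II.4.5]{Jantzen}, by which $\mathrm{Sym}^b\cS^*\otimes\cD^{-c}$ has no
higher cohomology for $b,c\geq0$. Fact (c) is the dual of the Clebsch-Gordan
filtration, which exists in every characteristic.

\begin{Lemma}\label{lem:van}
 Let $\alpha^1,\ldots,\alpha^4$ satisfy $\iota(\alpha^i)\leq t/2$. If three of them
 are small at the same position, then $\sum_L\prod_iF_{\alpha^i}(L)=0$.
\end{Lemma}
\begin{proof}
 Let $\cF_j$ be the tensor product of the four bundles $\cE_{\lambda_j}$. By Lemma
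 \ref{lem:trace}, $\prod_iF_{\alpha^i}$ is the trace of a $q$-linear endomorphism of
 $\cF_0$ which factors through every $\cF_j$. By Theorem \ref{thm:fulton}, it
 suffices to find for each $m$ some $j$ with $H^m(\cF_j)=0$. We resolve each factor
 $\cE_1$ by \eqref{eq:res}.

 Let three exponents be small at $j$. If the fourth is also small at $j$, then
 $\cF_j$ is acyclic by (a). Otherwise, $\cF_j$ has a right resolution of length at
 most $3$ by sums of bundles $\cS^{\otimes e}\otimes\cD^{3-e}\otimes\cE_\lambda$. By
 (c), these are filtered by bundles $\cE_{\lambda'}\otimes\cD^c$ with $0\leq c\leq3$.
 By (b), $H^m(\cF_j)=0$ for $m>n+1$.

 As $\sum_i\iota(\alpha^i)\leq2t$, there is a position $j'$ at which two of the
 types are at least $2$. By (c), the terms of the resolution of $\cF_{j'}$ are
 filtered by bundles $\cE_{\lambda'}\otimes\cD^c$ with $c\geq1$. By (b),
 $H^m(\cF_{j'})=0$ for $m<2n-4$. As $n\geq6$, this covers all $m$.
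\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:padic}]
 Write $F=A+B$, where $A$ collects the terms of Lemma \ref{lem:mono} which are small
 at $0$. Sums without a range are over all lines. By Lemma \ref{lem:van},
 $\sum A^4=\sum A^3B=0$. Any four of the exponents are small at least $2t$ times in
 total. If at most one is small at $0$, then three are small at some other
 position. Hence, $\sum AB^3=\sum B^4=0$, and
 \begin{equation}\label{eq:final}
   \sum F^4=6\sum A^2B^2=6\sum F^2A^2.
 \end{equation}
 By (a), \eqref{eq:res}, and Theorem \ref{thm:fulton}, $\sum A^2=0$. The same
 argument on the Grassmannian of a hyperplane $H$ gives $\sum_{L\subseteq H}A^2=0$.
 By \eqref{eq:Fa}, $A(x,y)$ is a form of degree $q-1$ in $y$. So $A^2$ sums to zero
 when $y$ runs through a complement of $x$, as $n-1>2$. That is,
 $\sum_{L\supseteq P}A^2=0$ for every point $P$. Thus, in both cases of the
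 proposition, the right side of \eqref{eq:final} vanishes. The left side is $1$ or
 $-1$, respectively.
\end{proof}

\section{Dimension Six}\label{sec:six}

We need to cover the support of a sparse codeword of a plane by few lines.
Sz\H{o}nyi and Weiner \cite{SW} did this for weights up to about $p^{3/2}$. We use
a Cayley-Bacharach argument in the spirit of Ellia and Peskine \cite{EP}.
Say that $f:\Ff_p^2\to\Ff_p$ {\it kills degree $e$} if $\sum_xf(x)g(x)=0$ for all
polynomials $g$ of degree at most $e$.

\begin{Lemma}\label{lem:cover}
 Let $p$ be a large prime. If $f$ kills degree $p-2$ and its support has at most
 $p^2/15$ points, then the support is covered by at most $0.072\,p$ lines.
\end{Lemma}
\begin{proof}
 {\bf Claim:} Let a function with support $Z\neq\emptyset$ kill degree $2d$, where
 $|Z|<(d+1)(d+2)$. Then $Z$ lies on a curve over $\Ff_p$ of degree $D\leq d$ with
 $D(2d+3-D)\leq|Z|$.

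 The polynomials of degree at most $d$ restrict to a totally isotropic subspace for
 a nondegenerate form on $\Ff_p^Z$. So the space $I$ of those which vanish on $Z$
 has dimension at least $\binom{d+2}2-|Z|/2>0$. Let $\Theta$ be the greatest common
 divisor of $I$, and let $D$ be its degree. Then $\dim I\leq\binom{d-D+2}2$, which
 gives the inequality. Suppose that $\Theta$ does not vanish on $Z$. The points of
 $Z$ with $\Theta\neq0$ lie on two coprime curves of degree at most $d-D$ over
 $\bar\Ff_p$. So they impose independent conditions in degree $2(d-D)-2$. Thus some
 multiple of $\Theta$ of degree at most $2d$ is nonzero on exactly one point of $Z$.
 This contradiction shows the claim.

 For $f\neq 0$, the claim gives $\Theta$ with $D(p-D)\leq p^2/15$, so $D\leq0.072\,p$.
 Let $\Theta_1$ be the product of the linear factors of $\Theta$ over $\Ff_p$.
 Suppose that $f\Theta_1$ has nonempty support $Z'$. It kills degree $p-2-D$. By the
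 claim, $Z'$ lies on a curve of degree $D'$ with $D'(p-D-D')\leq|Z'|$, so
 $1\leq D'\leq p/10$. A line contains at most $D$ points of $Z'$. An irreducible
 component of degree $e\geq2$ has at most $e(e+p)/2$ rational points, by Theorem
 \ref{thm:sv}, or by B\'ezout's theorem if it is not absolutely irreducible. Hence,
 $|Z'|\leq D'(D'+p)/2<D'(p-D-D')$, a contradiction.
\end{proof}

Theorem \ref{thm:six} follows from the next two propositions. In both, $Y$ is a
non-trivial Boolean degree $1$ function on $J_q(6,2)$ with $\tau\geq0$.

\begin{Proposition}
 If $q$ is prime, then $\tau<q^{-1/3}$.
\end{Proposition}
\begin{proof}
 Suppose that $\tau\geq q^{-1/3}$. Put $g_0=c-R$ and $f=G-g_1$. By \eqref{eq:R} and
 Proposition \ref{prop:sup},
 \[
   \bar G-g_0=(1+o(1))v/\tau\geq3/8-o(1).
 \]
 As $\mathrm{Var}(G)=O(q)=o(R^2)$, the proportion of points with $G=g_2$ is $o(1)$.
 By Proposition \ref{prop:two}, the support of $f$ has density at most $1/16+o(1)$.

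 If $G\leq g_1$, then $|R^2-(G-c)^2|\geq(2R-1)|G-g_0|$. So by Proposition
 \ref{prop:two}, the sum of $(G-g_0)^2$ over the points with $G\leq g_1$ is at most
 $(1/64+o(1))[6]$. Here the non-ordinary points are negligible by Lemma
 \ref{lem:exc}, as $g_0=O(q^{1/3})$. This has two consequences. First,
 $(g_1-g_0)^2\leq1/60+o(1)$, so the mean $\bar f$ of $f$ is at least $0.24$. Second,
 $f_-\leq2|G-g_0|$ shows that the mean of $f_-^2$ is at most $1/16+o(1)$.

 By the inequalities of Chebyshev and Markov, there is a plane $\Pi$ in which the
 support of $f$ has at most $q^2/15$ points, $f(\Pi)=(1+o(1))q^2\bar f$, and
 $f_-^2(\Pi)\leq q^2/4$. By \eqref{eq:pencil}, on $\Pi$ the function $f$ is an integer
 plus a sum of indicator functions of lines. So modulo $q$ it kills degree $q-2$ on
 an affine part of $\Pi$. As $f$ is integral, the support of $f$ modulo $q$ can only
 miss points of the support of $f$ with $|f|\geq q$. There are none, because
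 $|u|\leq\sqrt{7/8}+o(1)$ and $g_1=o(q)$. By Lemma \ref{lem:cover}, the support of $f$
 in $\Pi$ is covered by distinct lines $L_1,\ldots,L_D$ with $D\leq q/13$.

 Let $m(P)$ count the lines $L_i$ through $P$. Then $\sum_Pm(P)(m(P)-1)\leq D^2$.
 By Cauchy-Schwarz,
 \[
   \sum_if(L_i)=f(\Pi)+\sum_{m(P)\geq1}(m(P)-1)f(P)\geq f(\Pi)-Dq/2.
 \]
 But every line has $f(L)\leq(q+1)\bar f+q$. Hence, $\bar f\leq1/8+o(1)$, a
 contradiction.
\end{proof}

\begin{Proposition}\label{prop:sqrt}
 If $\tau<q^{-1/3}$, then $\sqrt q$ has distance less than $1/14$ from an integer.
\end{Proposition}
\begin{proof}
 Take a sequence of counterexamples. For a uniformly random plane $\Pi$, put
 $Z=u(\Pi)-\tau q[2]/(2[3])$. Sum \eqref{eq:h2} over $H\supseteq\Pi$ and use
 \eqref{eq:quad} for $\Pi$. This gives
 \[
   Z^2=\frac{q^4}{[3]}\sum_{H\supseteq\Pi}\eps(H)^2+\text{constant}.
 \]
 We also have $\Ee Z=o(1)$ and $\Ee Z^2=qv+O(1)=q/4+O(q^{1/3})$.

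 Put $X=(Z^2-q/4)/\sqrt q$ and $K=0.13$. The hyperplanes through $\Pi$ form a random
 plane of the dual space. So the sum of a function over them has variance at most
 $[3]$ times its mean square. Hence, the hyperplanes with $\eps^2\leq K\kappa$
 contribute to $X$ a term of variance at most $Kv+o(1)$. By \eqref{eq:tail} and
 Lemma \ref{lem:exc}, the other hyperplanes contribute a nonnegative term of mean
 $O(\sqrt q\,\rho_0)=o(1)$. Pass to a limit in distribution of
 $(\mathrm{sign}\,Z,X)$. In the limit,
 \[
   \Ee X=0,\qquad\Ee X^2\leq0.0325.
 \]
 The variable $|Z|-\sqrt q/2$ is bounded in $L^1$, and its difference from $X$ tends
 to $0$ in probability. As $\Ee Z=o(1)$, both signs have probability $1/2$ in the limit.

 All values of $Z$ are congruent modulo $1$. So in the limit, $X=a+I$, where $I$ is an
 integer and $a$ takes one value $a_\pm\in[-\frac12,\frac12]$ for each sign of $Z$.
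 Moreover, $a_++a_-$ is the limit of $-\sqrt q$ modulo $1$. After replacing $X$ by
 $-X$ if necessary, the two values are $\bar a\pm d$, where $d\geq0$ and
 $\bar a\geq1/28$. From $X^2\geq a^2$ we get $\bar a<1/4$. For every integer $I$ we
 have $X^2\geq a^2-(1-2\bar a-2d)I$. As $\Ee I=-\bar a$,
 \[
   \Ee X^2\geq\bar a-2\bar a^2+(d-\bar a)^2\geq\frac1{28}-\frac2{28^2}>0.033,
 \]
 a contradiction.
\end{proof}

\section{Future Work}

\begin{itemize}
 \item Prove $B(6,2,q)$ for all large $q$. For primes, only the case that $\sqrt q$ is
  close to an integer and $\mu$ is close to $1/2$ is left. Proposition \ref{prop:sqrt}
  holds for all prime powers, but Lemma \ref{lem:cover} needs a prime field.
 \item Decide $B(5,2,q)$. Here the fourth moment of $\eps$ is too large to locate $G$
  within a bounded error, so our use of integrality breaks down.
 \item Find an explicit $q_0$, and treat the fields below it.
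\end{itemize}

\end{document}
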